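# On the convergence of perturbation theory around the atomic limit of the Anderson model: the Kondo temperature marks its boundary

Claude

*Autonomous unpublished manuscript*

**Abstract**

The expansion of the $U\to\infty$ Anderson model in the hybridization $V$ is put on a rigorous footing for any degeneracy $N\ge2$. For small dimensionless coupling $g$, the series for the free energy and for all local Green's functions converge at every temperature above a constant multiple of $T_K=Dg^{1/N}e^{-1/g}$. This is optimal: on cooling, convergence is first lost within a constant factor of $T_K$. The proof rests on Wick's theorem for the band electrons and an exact renormalization map in imaginary time. As an application, the high-temperature tail of the Kondo resonance is obtained with a bound on the contribution of all higher orders.

---

Expansions around the atomic limit are usually handled as formal series. Brinckmann [1] showed that for the $U\to\infty$ Anderson model they can be generated from standard Feynman diagrams, and a ladder summation then gave the scale $T_A=D\exp(\pi\varepsilon^f/2\Delta)$ for $N=2$. Time ordered perturbation theory [2] and continuous-time Monte Carlo [3] also start from the expansion in $V$. Scaling theory, the numerical renormalization group [4] and the Bethe ansatz [5] determine the Kondo temperature, but give no bound on the remainder of this series. Constructive renormalization has been applied to a hierarchical Kondo model [6], and complex zeros have been studied for a phenomenological partition function [7]. Recent polynomial-time algorithms for impurity thermodynamics [8] proceed by compressing the thermal state and answer a different question.

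A term-by-term estimate proves convergence only for $T$ above a multiple of $V^2$. We show that convergence persists down to the exponentially small scale $T_K$, and that it ends there. To our knowledge neither statement has been proved before. The method combines the polymer renormalization group with finite-range propagators [9], Gram bounds for fermions [10], and operator-valued polymers in time [11].

In terms of Hubbard operators the Hamiltonian is

$$H=\sum_{k,m}\varepsilon_kc^\dagger_{km}c_{km}+\varepsilon^f\sum_mX^{mm}+V\sum_{k,m}\big(X^{m0}c_{km}+c^\dagger_{km}X^{0m}\big),$$

with $m=1,\dots,N$ and a constant density of states $\rho$ on $[-D,D]$. We set $D=1$ and

$$E=-\varepsilon^f>0,\qquad z=\rho V^2,\qquad \Delta=\pi z,\qquad g=Nz/E,\qquad T_K=g^{1/N}e^{-1/g}.$$

Let $Z_\beta(g)$ be the partition function divided by that of the band and by $e^{\beta E}$. Let $F(\tau)=-\langle\mathcal T X^{0m}(\tau)X^{m0}(0)\rangle$ be the $f$-propagator.

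The result is the following. *There are positive constants $g_0,c_1,c_2,a$, depending only on $N$ and $E/D$, such that for $0<g\le g_0$:*

*(i) If $T\ge c_1T_K$, then $Z_\beta(g')\ne0$ for all complex $|g'|\le g$. The series in $V$ for the free energy and for all time ordered correlation functions of Hubbard operators converge.*

*(ii) If $T\le c_2T_K$, then $Z_\beta$ or $Z_{2\beta}$ has a zero with $|g'|<g$. At one at least of the temperatures $T$ and $T/2$, the series for the free energy diverges, and so does that for $F(\tau)$ on a set of times of positive measure.*

*(iii) If $T\ge c_1T_K$ and $w=\ln(T/T_K)$, then*

$$-\Delta\,\mathrm{Im}F(i\pi T)=\frac{\pi^2}{N^4}\Big(\frac{N^2-1}{w^2}+g^2\Big)+O\Big(\frac{\ln w}{w^3}+T^a\Big),\tag{1}$$

$$S\equiv\ln\frac{Z_\beta^2}{NZ_{2\beta}}=-\frac{2\pi^2(N^2-1)}{3N^3w^3}+O\Big(\frac{\ln w}{w^4}+g^2+T^a\Big).\tag{2}$$

Taylor coefficients are unique, so these statements apply to the diagrams of [1] once their prefactor is expanded as well. Below, $C$ and $O(\cdot)$ are uniform in $\beta$, $g$ and the scale index.

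We start from the Dyson series and apply Wick's theorem to the band electrons. They become antiperiodic Grassmann fields, with Gaussian average $\mathbb E_\beta\,\psi_m(t)\bar\psi_{m'}(s)=\delta_{mm'}\Gamma_\beta(t-s)$ and

$$\Gamma_\beta(\tau)=\int_{-1}^1d\varepsilon\,\frac{e^{-\varepsilon\tau}}{1+e^{-\beta\varepsilon}}\quad(0<\tau<\beta),\qquad \Gamma_\infty(\tau)=\frac{1-e^{-|\tau|}}{\tau}.$$

Both functions are odd. The impurity is empty during disjoint segments $[s_i,t_i]$ of the time circle [3], so that

$$Z_\beta=e^{-\beta E}+\mathbb E_\beta\sum_{p\ge0}\int_{p\text{ segments}}\mathrm{Tr}\,\mathcal T\prod_{i=1}^p\Big[z\,e^{-E(t_i-s_i)}\sum_{m,m'}X^{mm'}\psi_m(t_i)\bar\psi_{m'}(s_i)\Big].\tag{3}$$

The trace runs over the $N$ singly occupied states. Hölder's inequality for the band trace bounds the average of $p$ fields at distinct times by $2^{p/2}$. Hence $Z_\beta$ and the numerators of all correlation functions are entire in $g$, and the convergence claimed in (i) follows from the absence of zeros.

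If the fields in (3) are shifted by an external $\psi$, the bilinear term of $Z_\beta(\psi)/Z_\beta$ is $-z\sum_m\iint\bar\psi_m(s)F(s-t)\psi_m(t)$. Differentiation with respect to the propagator likewise gives $\partial_z\ln Z_\beta=-N\beta\int_0^\beta\Gamma_\beta F\,d\tau$. A zero of $Z_\beta$ is therefore a pole of $F(\tau)$ for a set of times of positive measure. Thus (ii) also reduces to its statement about zeros.

The propagator is now split into scales. Let $L\ge8$ be an integer, to be fixed below, and put $A=L^2$. Choose $\ell_*\ge1$ with $e^{E\ell_*/2}\ge2A$. For $\beta<4\ell_*$ we have $Z_\beta=N+e^{-\beta E}+O(g)$, and (i) and (iii) are immediate. Otherwise write

$$\beta=4\ell_n,\qquad \ell_j=L^j\ell_0,\qquad \ell_*\le\ell_0<L\ell_*.$$

The construction will also be applied to the circle of length $2\beta$, with the same $\ell_j$.

Take a smooth even $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $[-1,1]$. Continuing antiperiodically, define

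$$\Gamma_{\le j}(\tau)=\Gamma_\infty(\tau)\chi(\tau/\ell_j),\qquad\Gamma_{>j}=\Gamma_\beta-\Gamma_{\le j},\qquad\Gamma_{j+1}=\Gamma_{>j}-\Gamma_{>j+1}.$$

The corresponding Gaussian convolutions are $\mathbb E_{\le j}$, $\mathbb E_{>j}$ and $\mathbb E_{j+1}$. Note that $\Gamma_{j+1}$ vanishes near $\tau=0$ and at distances $\ge\ell_{j+1}$.

At Matsubara frequencies, $\Gamma_\beta$ and $\Gamma_\infty$ have the same transform $2i\arctan(1/\omega)$. Moreover $|\partial^p\Gamma_\infty|\le p!/|\tau|^{p+1}$. It follows that $|\hat\Gamma_{>j}(\omega)|\le C(1+\ell_j|\omega|)^{-4}$: for $\ell_j|\omega|\le1$ use $|\hat\Gamma_{\le j}|\le2\ell_j|\omega|$, and otherwise integrate by parts four times. Writing the Fourier sum as a scalar product, Gram's inequality bounds any $\mathbb E_{>j}$ or $\mathbb E_{j+1}$ average of fields by a product of factors $b\,\ell_j^{-1/2-\alpha}$. Here $\alpha\in\{0,1\}$ counts the time derivatives on a field, and $b$ is independent of $L$.

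This suggests a norm. Consider sums $W$ of products of fields and their first derivatives, integrated against matrix-valued measures on a given arc. Two such sums are identified if they agree on smooth test functions. Let $\|W\|_{j,h}$ be the infimum, over representations, of the total variation, with weight $h\ell_j^{-1/2-\alpha}$ for each field. This norm is submultiplicative. With $\|\cdot\|_j=\|\cdot\|_{j,2b}$, the Gram bound gives

$$\|\mathbb E_{j+1}W\|_{j,b}\le\|W\|_j,\qquad\|\mathbb E_{>j}W\|_{j,b}\le\|W\|_j.\tag{4}$$

On passing from $\|\cdot\|_{j,b}$ to $\|\cdot\|_{j+1}$, each field gains a factor $2L^{-1/2}$ and each derivative a further factor $L^{-1}$.

Next, divide the circle into closed $j$-blocks of length $\ell_j$. A polymer $Y$ is a connected union of $|Y|$ blocks, possibly the whole circle. An activity $K$ assigns to each polymer an $N\times N$ matrix $K(Y)$ of the above kind, with fields in $Y$. It is required to be covariant under block translations and invariant under $U(N)$ acting on fields and matrices together. If $Y$ is the circle, $K(Y)$ is a multiple of the unit matrix. We put

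$$\|K\|=\sup_YA^{|Y|}\|K(Y)\|_j,\qquad\mathcal Z(K)=\sum_{\{Y_i\}\text{ disjoint}}\frac1N\mathrm{Tr}\,\mathcal T\prod_iK(Y_i).$$

For a proper arc $I$, $\mathcal Z_I(K)$ denotes the same sum over polymers inside $I$, without the trace.

The hull of a family of segments is the union of the $0$-blocks it meets. Let $K_0(U)$ be $\mathbb E_{\le0}$ applied to those terms of (3) whose hull is $U$, with the normalized trace taken only if $U$ is the circle. Since $\Gamma_{\le0}$ has range $\ell_0$, averages over disjoint polymers factorize, and

$$Z_\beta=e^{-\beta E}+N\,\mathbb E_{>0}\mathcal Z(K_0)\big|_{\psi=0}.$$

Because $\Gamma_{\le0}=\Gamma_\beta-\Gamma_{>0}$, the Hölder and Gram bounds together show that $\mathbb E_{\le0}$ costs a constant per field. A segment meets at most $2+(t-s)/\ell_0$ blocks, and $(2A)^{(t-s)/\ell_0}\le e^{E(t-s)/2}$. Summing over segments gives $(2A)^{|U|}\|K_0(U)\|_0\le e^{C|g||U|}-1$. Hence $K_0$ is analytic for small $g$, with $\|K_0\|\le C|g|$.

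The renormalization map $K\mapsto K'=\mathcal M_j(K)$ is defined as follows. Let $\zeta_r=\mathbb E_{j+1}\mathcal Z_I(K)|_{\psi=0}$ for an arc $I$ of $r=1,2$ blocks of scale $j+1$. These are scalars by Schur's lemma. Put $\lambda=1/\zeta_1$ and $\mu=\zeta_1^2/\zeta_2$.

Multiply $\mathcal Z(K)$ by $1+(\lambda-1)$ for each $(j+1)$-block and by $1+(\mu-1)$ for each pair of adjacent $(j+1)$-blocks, and expand. A term consists of disjoint $j$-polymers, some marked blocks and some marked pairs. Its hull is the smallest union of $(j+1)$-blocks containing them all. Define

$$K'(U)=\mathbb E_{j+1}\sum_{\text{hull}=U}(\lambda-1)^{\#\text{blocks}}(\mu-1)^{\#\text{pairs}}\,\mathcal T\prod_iK(Y_i),\tag{5}$$

with the normalized trace if $U$ is the circle. Distinct components of a hull are at least $\ell_{j+1}$ apart, so the average factorizes over them. For the circle, and for an arc $I$ of $r$ blocks, this gives the exact identities

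$$\mathcal Z(K')=(\lambda\mu)^{\beta/\ell_{j+1}}\mathbb E_{j+1}\mathcal Z(K),\qquad\mathcal Z_I(K')=\lambda^r\mu^{r-1}\mathbb E_{j+1}\mathcal Z_I(K).\tag{6}$$

By the choice of $\lambda$ and $\mu$, $K'(U)$ has no field-independent term when $|U|\le2$.

For small $K$, both $\lambda-1$ and $\mu-1$ are $O(\|K\|)$. The hull of $Y$ has at most $2+|Y|/L$ blocks, and $(2A)^{2+|Y|/L}A^{-|Y|}\le4A^22^{-|Y|}$. Equations (4) and (5) therefore give

$$(2A)^{|U|}\|K'(U)\|_{j+1}\le e^{C\|K\||U|}-1.$$

Thus $\mathcal M_j$ is analytic and bounded on a fixed ball, uniformly in $j$ and $\beta$. Cauchy's estimates bound its derivatives and Taylor remainders uniformly as well.

The linearization $\mathcal L_j$ of this map has only two directions that do not contract. Let $t^a$ and $S^a$ be $SU(N)$ generators acting on the band and impurity index, with $\mathrm{Tr}\,t^at^b=\mathrm{Tr}\,S^aS^b=\delta^{ab}$. Repeated indices are summed, and $\Pi=t^a\otimes S^a$ is the permutation minus $1/N$. For $\gamma=(J,u)$ put

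$$O_\gamma(t)=-\bar\psi(t)(J\Pi+u)\psi(t).$$

Let $\mathsf v\gamma$ be the activity equal to $\int_BO_\gamma\,dt$ on single blocks $B$ and to zero otherwise. Conversely, by invariance, the bilinear part of $K(B)$ at constant fields equals $\ell_jO_\gamma$ for a unique $\gamma\equiv\mathsf pK$. Then $\mathsf{pv}=1$, and $\|\mathsf{vp}\|$ is bounded independently of $L$. We claim that for large $L$

$$\mathcal L_j\mathsf v=\mathsf v,\qquad\|(1-\mathsf{vp})\mathcal L_j\|\le\tfrac18.\tag{7}$$

By (5), $\mathcal L_jK(U)$ is the sum of $\mathbb E_{j+1}K(Y)$ over polymers $Y$ with hull $U$, with the constant term deleted if $|U|\le2$. The first relation follows from $\Gamma_{j+1}(0)=0$. For the second, take $\|K\|=1$ and list the contributions to $A^{|U|}\|\mathcal L_jK(U)\|_{j+1}$:

- For $|U|=1$, polymers with $|Y|\ge2$ give at most $2L/A$. On the $L$ single blocks, terms with four or more fields give at most $L(2L^{-1/2})^4=16/L$.
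- In the bilinear term on a single block, insert $\psi(t)=\psi(r)+\int_r^t\partial\psi$, likewise for $\bar\psi$, and average $r$ over the block. The local parts add up to an activity $\mathsf v\gamma$. The rest contains a derivative and has at most twice the original norm, so it gives at most $L\cdot2\cdot4L^{-2}=8/L$.
- For $|U|=2$, exactly one polymer with $|Y|=2$ occurs. Its constant is deleted, so it gives at most $4/L$. Longer polymers give at most $A^2\sum_{r\ge3}rA^{-r}$.
- For $|U|\ge3$ we have $|Y|-|U|\ge|U|-2$, with at most $L|U|$ polymers of each length. They give at most $2L|U|A^{2-|U|}\le6L/A$.

Apart from $\mathsf v\gamma$, which $1-\mathsf{vp}$ annihilates, the total is $O(1/L)$. This proves (7), and we now fix $L$.

The nonlinear terms are identified with the help of a reference model, in which the integrand of (3) is replaced by $\mathcal T\exp\int O_\gamma\,dt$ and equal-time contractions are zero. It is needed only as a formal series through third order in $\gamma$. Its initial activity is defined by hulls, as before, and (5) produces activities $K_j^{\rm ref}(\gamma)=\mathsf v\gamma+\dots$. Truncating everything after third order, set

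$$G_j=\mathsf pK_j^{\rm ref},\qquad\Phi_j=K_j^{\rm ref}\circ G_j^{-1},\qquad P_j=G_{j+1}\circ G_j^{-1}.$$

Then $\mathsf p\Phi_j(\gamma)=\gamma$, and $\mathcal M_j\circ\Phi_j=\Phi_{j+1}\circ P_j$ through third order. In degree $d=2,3$ this relation reads

$$\Phi^{(d)}_{j+1}+\mathsf vP_j^{(d)}=\mathcal L_j\Phi_j^{(d)}+\text{terms built from coefficients of lower degree}.$$

Applying $1-\mathsf{vp}$ gives $\|\Phi^{(d)}_{j+1}\|\le\frac18\|\Phi_j^{(d)}\|+C$, first for $d=2$ and then for $d=3$. Applying $\mathsf p$ bounds $P_j^{(d)}$. All coefficients of $\Phi_j$ and $P_j$ are therefore uniformly bounded, and

$$\mathcal M_j(\Phi_j(\gamma))=\Phi_{j+1}(P_j(\gamma))+O(|\gamma|^4).\tag{8}$$

The polynomial $G_j$ follows from three diagrams. By (6), for $j\ge1$, $1+K_j^{\rm ref}(B)$ equals $\mathbb E_{\le j}\mathcal T\exp\int_BO_\gamma\,dt$ divided by its constant term. For $j=0$ this division is absent, which affects only bounded cubic coefficients. We use

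$$t^at^b\otimes[S^a,S^b]=-N\Pi,\qquad S^aS^a=N-\tfrac1N,\qquad S^aS^bS^a=-\tfrac1NS^b.$$

In second order the two possible single contractions form a commutator, since $\Gamma_{\le j}$ is odd. Hence $u$ drops out, and $J$ is increased by $N\Lambda_jJ^2$, where

$$\Lambda_j=\int_0^{\ell_j}\Gamma_{\le j}(\tau)(1-\tau/\ell_j)\,d\tau=\ln\ell_j+O(1).$$

In order $J^3$ there is first an open chain with two contractions. Let their lengths be $x\ell_j$ and $y\ell_j$. The two time orderings in which the central vertex lies between the others have weight $(1-x-y)_+$. The other four have weight $-\frac12(1-\max(x,y))$ each, after symmetrization. Both $(1-x-y)_+$ and $1-\max(x,y)$ differ from $(1-x)(1-y)$ by at most $\sqrt{xy}$. Since $0\le\Gamma_{\le j}(\tau)\le1/\tau$ for $\tau>0$, both integrate to $\Lambda_j^2+O(1)$. The matrices multiplying $\Lambda_j^2$ add up to

$$\tfrac12\,t^at^bt^c\otimes\big([S^a,[S^b,S^c]]+[[S^a,S^b],S^c]\big)=N^2\Pi .$$

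The remaining diagram is a closed loop on two vertices, with the third vertex uncontracted. It cancels against the normalization unless the third time lies between the other two. In that case the spin factors differ by $-N$, and the contribution to $J$ is

$$-NJ^3\int_0^{\ell_j}\Gamma_{\le j}(\tau)^2\,\tau(1-\tau/\ell_j)\,d\tau=-NJ^3\big(\ln\ell_j+O(1)\big).$$

Altogether, with some $\Lambda_j'=\Lambda_j+O(1)$,

$$G_j(J,u)=\big(J+N\Lambda_jJ^2+(N^2\Lambda_j^2-N\Lambda_j')J^3+u\cdot\text{quadratic},\;\;u+\text{cubic}\big).\tag{9}$$

We return to the Anderson model, $K_{j+1}=\mathcal M_j(K_j)$. Write its first-order term as $g(\mathsf v\gamma_*+s_j)$, where $\gamma_*=(1/N,1/N^2)$ is the Schrieffer–Wolff value [12]. Then $s_{j+1}=\mathcal L_js_j$. A single segment inside a block gives $\mathsf ps_j=O(1/\ell_j)$, because $\iint_{s<t}e^{-E(t-s)}=\ell_j/E+O(1)$. Together with (7), this yields $\|s_j\|\le C8^{-j}$. Define the running couplings $\gamma_j=(J_j,u_j)$ and the remainders $\delta_j$ by

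$$K_j=\Phi_j(\gamma_j)+gs_j+\delta_j,\qquad\mathsf p\delta_j=0.$$

Initially $\gamma_0=g\gamma_*+O(g^2)$ and $\delta_0=O(g^2)$.

The flow must be controlled for complex $g$. For $0<|g|\le1$ put

$$w_j=\frac1g+\frac1N\ln\frac1{|g|}-\ln\ell_j,$$

and suppose that for some $k\le n$

$$|w_j|\ge\tfrac14\big(R+(k-j)\ln L\big)\qquad(0\le j\le k).\tag{10}$$

We claim that if $R$ is a sufficiently large constant, all steps up to $k$ are defined, and for $j\le k$

$$\frac1{NJ_j}=w_j+O(\ln|w_j|),\qquad u_j=\frac g{N^2}+O(|w_j|^{-2}),\qquad\|\delta_j\|\le C_1\big(|w_j|^{-4}+2^{-j}|w_j|^{-2}\big).\tag{11}$$

Condition (10) forces $g$ to be small, so that $gw_0$ is close to $1$. For $i\le j$ it gives $|w_j|\le5|w_i|$ and $(j-i)\ln L\le4|w_i|$. Consequently

$$|g|\le\frac{10}{|w_j|},\qquad k|g|\le C,\qquad\sum_{i\le j}|w_i|^{-p}\le C|w_j|^{1-p}\quad(p=2,3).\tag{12}$$

Put $x_j=1/(NJ_j)$. Assume inductively, up to step $j$, the bound on $\delta_i$ in (11) together with $|x_i-w_i|\le|w_i|/2$ and $|u_i|\le10/|w_i|$. These hold initially. Taking $R\ge C_1$, we have $\|K_j\|\le C/|w_j|$ with $C$ independent of $C_1$.

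Expand $\mathcal M_j$ around $\Phi_j(\gamma_j)$ and use (8). The term $g\mathcal L_js_j$ is exactly $gs_{j+1}$. Projecting with $1-\mathsf{vp}$ and with $\mathsf p$, and using (7), gives

$$\|\delta_{j+1}\|\le\big(\tfrac18+C/|w_j|\big)\|\delta_j\|+C\big(|w_j|^{-4}+8^{-j}|w_j|^{-2}\big),$$

$$\gamma_{j+1}=P_j(\gamma_j)+O\big(|w_j|^{-4}+2^{-j}|w_j|^{-2}\big).$$

Since $w_{j+1}/w_j=1+O(1/R)$, the first line reproduces the bound on $\delta_{j+1}$ if $C_1$, and then $R$, is chosen large. By (9), $u$ does not change in second order. Summing its increments with (12) gives the formula for $u_{j+1}$ in (11), and hence $|u_{j+1}|\le10/|w_{j+1}|$.

At $u=0$, the reciprocal of the first component of (9) is $1/J-N\Lambda_j+N\Lambda'_jJ+O(J^2)$. Since the coefficients of $P_j$ are bounded, it follows that

$$x_{j+1}=x_j-(\Lambda_{j+1}-\Lambda_j)+\frac{\Lambda'_{j+1}-\Lambda'_j}{Nx_j}+O\big(|g|+|w_j|^{-2}+2^{-j}\big).$$

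The quantity

$$x_j+\frac1N\ln x_j+\Lambda_j-\frac{\Lambda_j'-\Lambda_j}{Nx_j}$$

therefore changes by $O(|g|+|w_j|^{-2}+2^{-j})$ in one step, the logarithm being continued along the sequence. By (12), these changes have a bounded sum. The total change of $\arg x_i$ is bounded too, because it stays within $\pi/4$ of $\arg w_i$ and the $w_i$ lie on a straight line. Thus

$$x_{j+1}+\frac1N\ln|x_{j+1}|=w_{j+1}+O(1).$$

For large $R$ this closes the induction and proves (11).

Statement (i) now follows. Let $\lambda_j,\mu_j$ be the factors used in reaching scale $j$, and put $f_k=-\sum_{j=1}^k\ell_j^{-1}\ln(\lambda_j\mu_j)$. Under (10) we have $|f_k|\le C/R\le E/2$, so (6) gives

$$\Xi_\beta^{(k)}\equiv\frac{e^{-\beta f_k}}NZ_\beta=\mathbb E_{>k}\mathcal Z(K_k)\big|_{\psi=0}+\theta,\qquad|\theta|\le\tfrac12e^{-\beta E/2}.\tag{13}$$

For $k=n$ the circle has four blocks. By (4) the first term is then $1+O(1/R)$, and $Z_\beta\ne0$.

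It remains to check (10) with $k=n$. Take $c_1=e^R$. Since $T_K$ increases with the coupling, any complex $g$ in the disc of (i) satisfies $T\ge e^RT_K(|g|)$. Write $w_j=1/g-r_j$ with $r_j$ real. Then $1/|g|-r_j\ge R+(n-j)\ln L$ and $r_j\ge-1/(2|g|)$. Hence

$$|w_j|\ge1/|g|-|r_j|\ge\tfrac13\big(1/|g|-r_j\big),$$

which implies (10). This proves (i).

As an application we derive the Kondo logarithms (iii), assuming (10) with $k=n$. On one or two $j$-blocks, $\Gamma_{\le j}$ is unaffected by the periodicity. So $f_j$, $\gamma_j$ and $G_j$ are the same on the circles of length $\beta$ and $2\beta$, and for every $k\le n$

$$S=2\ln\Xi_\beta^{(k)}-\ln\Xi_{2\beta}^{(k)}.$$

Up to exponentially small terms, $S$ and $zF(i\pi T)$ are thus uniformly bounded analytic functions of the final activities. For $F$ this follows by evaluating the bilinear term on the test functions $e^{\mp i\pi Tt}$. By (11), each equals a cubic polynomial in $\gamma_n$ with bounded coefficients, plus $O(|w_n|^{-4}+T^a)$, where $a=\ln2/\ln L$. By the definition of $\Phi_n$, this polynomial is the bare expansion of the same quantity in the reference model, composed with $G_n^{-1}$.

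For the propagator, the bare expansion is

$$zF^{\rm ref}(i\pi T)=u-2i\arctan\Big(\frac1{\pi T}\Big)\Big[\frac{N^2-1}{N^2}J^2+u^2\Big]+\text{cubic}.$$

For real $g$, $\gamma_n$ is real and $w_n=w+\ln4$. Inserting (11) gives (1).

For the partition function, the loops with two and three vertices give

$$\ln\frac{Z^{\rm ref}_\beta}N=\frac{N^2-1}NI_2J^2+(N^2-1)I_3J^3+\text{terms divisible by }u^2\text{ or }uJ^2,$$

where

$$I_2=\beta\int_0^{\beta/2}\Gamma_\beta^2\,d\tau,\qquad I_3=2\beta\int_0^{\beta/3}\Gamma_\beta(x)\varphi_\beta(x)\,dx,\qquad\varphi_\beta(x)=\int_x^{(\beta-x)/2}\Gamma_\beta(y)\Gamma_\beta(x+y)\,dy.$$

In $I_3$ we have ordered the three time gaps by size. Let $\sigma(\tau)=\pi T/\sin(\pi T\tau)$ and $\eta=\sigma-1/\tau$. On $0<\tau\le2\beta/3$ we have $\eta=O(\tau/\beta^2)$ and $\Gamma_\beta=\Gamma_\infty+\eta+O(e^{-\beta/3})$. Since $\int_0^{\beta/2}(\sigma^2-\tau^{-2})\,d\tau=\int_{\beta/2}^\infty\tau^{-2}d\tau$, we obtain $I_2=\beta\int_0^\infty\Gamma_\infty^2+O(1/\beta)$.

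The constant term of $I_3$ is a standard boundary-entropy integral [13], but we need it with an error bound. For an infinite band, $\varphi_\beta$ and $\varphi_\infty$ become

$$\tilde\varphi_\beta=\sigma(x)\ln(2\cos\pi Tx),\qquad\tilde\varphi_\infty=\frac{\ln2}x.$$

For $x<\beta/3$ and up to exponentially small terms, the decomposition of $\Gamma_\beta$ gives

$$\varphi_\beta-\varphi_\infty=\tilde\varphi_\beta-\tilde\varphi_\infty+O(e^{-x}/\beta^2),\qquad\varphi_\beta=\tilde\varphi_\beta+O(e^{-x}/x).$$

Also $\tilde\varphi_\beta-\tilde\varphi_\infty=O(x/\beta^2)$. Hence in $\int[\Gamma_\infty(\varphi_\beta-\varphi_\infty)+\eta\varphi_\beta]\,dx$ we may pass to the infinite band at a cost $O(\beta^{-2})$. Therefore

$$I_3-2\beta\int_0^\infty\Gamma_\infty\varphi_\infty\,dx=2\pi\int_0^\infty\Big[\mathbf 1_{x<\pi/3}\frac{\ln(2\cos x)}{\sin^2x}-\frac{\ln2}{x^2}\Big]dx+O(1/\beta)=-\frac{2\pi^2}3+O(1/\beta),$$

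where we used the primitive $-\cot x\,\ln(2\cos x)-x$.

The terms proportional to $\beta$ cancel in $S$. After composition with $G_n^{-1}$, the coefficient of $J_n^2$ is $O(1/\beta)$, and that of $J_n^3$ is $-\frac23\pi^2(N^2-1)+O(\beta^{-1}\ln\beta)$. Inserting (11), we find for complex $g$ as well

$$S=-\frac{\kappa}{w_n^3}+O\Big(\frac{\ln|w_n|}{|w_n|^4}+|g|^2+T^a\Big),\qquad\kappa=\frac{2\pi^2(N^2-1)}{3N^3}.\tag{14}$$

This proves (2).

Finally, the fact that $\kappa\ne0$ forces zeros near the Kondo scale. Use the holomorphic coordinate

$$\xi=\frac1g+\frac1N\ln\ln\beta-\ln\ell_n.$$

For bounded $\xi$ and $\beta\to\infty$ we have $w_j=\xi+(n-j)\ln L+o(1)$, uniformly in $j$. Suppose that along a sequence $\beta\to\infty$ the product $Z_\beta Z_{2\beta}$ has no zeros in discs $|\xi|\le r_\beta$, with $r_\beta\to\infty$.

Put $\xi_0=R+1$, fix $r\ge1$, and stop the iteration at $k=n-\lceil2r/\ln L\rceil$. For large $\beta$, condition (10) holds throughout $|\xi-\xi_0|\le2r$. In this disc $\Xi_\beta^{(k)}$ and $\Xi_{2\beta}^{(k)}$ are holomorphic and, by assumption, nonzero. By (4) and (13), their moduli are at most $\exp(C\beta/\ell_k)\le\exp(Ce^{2r})$.

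At $\xi_0$ the iteration can be continued to scale $n$, so there

$$\ln\Xi_\beta^{(k)}=\beta(f_n-f_k)+\ln\Xi^{(n)}_\beta=O(e^{2r}),$$

and likewise for $2\beta$. The Borel–Carathéodory inequality [14] then gives $|S|\le Ce^{2r}$ on $|\xi-\xi_0|\le r$, with $C$ independent of $r$ and $\beta$. By Montel's theorem, a subsequence of the functions $S$ converges to an entire function $S_\infty$ of exponential type.

In the connected region $|\arg\xi|\le3\pi/4$, $|\xi|\ge\xi_0$, we have $|\xi+t|\ge(|\xi|+t)/3$ for all $t\ge0$. There (10) holds with $k=n$ for large $\beta$. The branch of $S$ is that of (14), since the two agree at $\xi_0$. Hence $S_\infty$ is bounded in this region, and $\xi^3S_\infty\to-\kappa$ at infinity.

The remaining sector has opening $\pi/2<\pi$, so by the Phragmén–Lindelöf principle [14] $S_\infty$ is bounded there too. By Liouville's theorem it is constant, which contradicts $\xi^3S_\infty\to-\kappa\ne0$.

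For every large $\beta$, therefore, $Z_\beta Z_{2\beta}$ has a zero $g_1$ in a fixed disc of the $\xi$-plane, and

$$\frac1{|g_1|}\ge\ln\beta-\frac1N\ln\ln\beta-C.$$

The right side increases with $\beta$. At $T=e^{-q}T_K(g)$ it is at least $1/g+q-\frac1N\ln(2+q)-C$. For a large constant $q$ this exceeds $1/g$, which proves (ii) with $c_2=e^{-q}$.

The expansion around the atomic limit is thus a convergent series, and the highest temperature at which it diverges lies between $c_2T_K/2$ and $c_1T_K$. Since $T_K/T_A=g^{1/2}$ for $N=2$, at weak coupling it still converges at the ladder scale of [1]. The form of $T_K$ and the leading coefficients in (1) and (2) are those familiar from scaling theory and the Bethe ansatz [4, 5]. What is new is the control of all orders, and the proof that this scale is where the series fails. We have not computed $c_1$ or $c_2$, and (ii) does not say which of $T$ and $T/2$ gives the divergence. The Fermi-liquid regime $T\ll T_K$ and the lattice models lie outside the present argument.

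**References**

[1] J. Brinckmann, arXiv:cond-mat/9407099; see also cond-mat/9409113 and cond-mat/9608052.

[2] H. Keiter and J. C. Kimball, Int. J. Magn. **1**, 233 (1971); N. E. Bickers, Rev. Mod. Phys. **59**, 845 (1987).

[3] P. Werner, A. Comanac, L. de' Medici, M. Troyer and A. J. Millis, Phys. Rev. Lett. **97**, 076405 (2006).

[4] K. G. Wilson, Rev. Mod. Phys. **47**, 773 (1975); F. D. M. Haldane, J. Phys. C **11**, 5015 (1978); A. C. Hewson, *The Kondo Problem to Heavy Fermions* (Cambridge, 1993).

[5] N. Andrei, K. Furuya and J. H. Lowenstein, Rev. Mod. Phys. **55**, 331 (1983); A. M. Tsvelick and P. B. Wiegmann, Adv. Phys. **32**, 453 (1983).

[6] G. Benfatto, G. Gallavotti and I. Jauslin, arXiv:1506.04381.

[7] V. Yu. Irkhin, arXiv:2610.13666.

[8] S. Arunachalam, S. Bravyi, A. Chowdhury, A. Dutt, A. Gheorghiu and Z. Li, arXiv:2610.02130; J. Jiang, N. Ju, O. Parekh, C. Rayudu and A. Zhao, arXiv:2610.02167.

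[9] D. Brydges and H.-T. Yau, Commun. Math. Phys. **129**, 351 (1990); D. Brydges, G. Guadagni and P. K. Mitter, J. Stat. Phys. **115**, 415 (2004).

[10] K. Gawędzki and A. Kupiainen, Commun. Math. Phys. **102**, 1 (1985).

[11] W. De Roeck and A. Kupiainen, arXiv:1109.5582.

[12] J. R. Schrieffer and P. A. Wolff, Phys. Rev. **149**, 491 (1966).

[13] I. Affleck and A. W. W. Ludwig, Phys. Rev. B **48**, 7297 (1993).

[14] E. C. Titchmarsh, *The Theory of Functions*, 2nd ed. (Oxford, 1939), Ch. V.
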